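\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{Main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\MM}{\mathcal M}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}
\newcommand{\pr}{\partial}
\newcommand{\wi}{\widetilde}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Coker}{\operatorname{Coker}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Linear growth of Morse numbers]
{On the linear growth of Morse numbers of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(\xi,k)$ be the $k$-fold cyclic cover of a closed manifold $M$ defined by a class $\xi\in H^1(M,\Z)$. A.~Pajitnov proved that its Morse number is a linear function of $k$ up to a bounded error, provided that $\dim M\geq 6$, the group $\pi_1(M)$ is free abelian, and $\xi$ is generic. We prove this for all virtually polycyclic groups and all non-zero $\xi$, and we compute the slope. For these groups we also determine the Morse numbers of all finite covers up to one additive constant.

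The slope exists for every closed manifold, but the error need not be bounded: in each dimension $\geq 6$ we give an example where it is at least of order $k^{1/5}$. Finally, we prove Pajitnov's conjecture on towers of non-cyclic covers and extend it to amenable fundamental groups.
\end{abstract}
\maketitle

\section*{Introduction and the statement of the results}

The \emph{Morse number} $\MM(M)$ of a closed connected smooth manifold $M$ is the least number of critical points of a Morse function on $M$. Counting only points of index $i$, we get the number $\MM_i(M)$. For simply connected manifolds of dimension $\geq6$, Smale \cite{Sm} proved that $\MM_i=b_i+q_i+q_{i-1}$. Here $b_i$ is the rank of $H_i(M)$ and $q_i$ is the least number of generators of its torsion subgroup. M.~Gromov asked how the Morse numbers of finite covers of $M$ behave as the degree tends to infinity (see \cite{P1}, and \cite{MTW} for a recent discussion).

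A non-zero class $\xi\in H^1(M,\Z)$ defines a connected infinite cyclic cover $M(\xi)$ and $k$-fold cyclic covers $M(\xi,k)$. They do not change when $\xi$ is multiplied by a number, so we always take $\xi$ indivisible. Pajitnov \cite{P1} treated the case $\pi_1(M)\approx\Z^m$, $\dim M\geq6$. He showed that $\MM(M(\xi,k))/k$ converges, and that for $\xi$ outside a finite union of hyperplanes
$$\MM(M(\xi,k))=k\big(B(M)+2Q(M)\big)+O(1).$$
The numbers $B(M)$, $Q(M)$ are recalled in \S5.1. We ask how far the restrictions on $\xi$ and on $\pi_1(M)$ are needed.

To state the answer we introduce some notation. For a finite complex $N$ and a local system $\rho$ of $r$-dimensional vector spaces on $N$, put
$$e_i(N,\rho)=\frac1r\sum_{j\leq i}(-1)^{i-j}\dim H_j(N;\rho).$$
A \emph{finite representation} of $G=\pi_1(M)$ is a homomorphism $\rho:G\to GL_r(\F_p)$, with $r\geq 1$ and the prime $p$ arbitrary. Its twist $\rho_\xi:G\to GL_r(\F_p(t))$ is given by $\rho_\xi(g)=t^{\xi(g)}\rho(g)$. Taking suprema over all finite representations, set
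\begin{align*}
E_i(M)&=\sup_\rho e_i(M,\rho), & P_i(M)&=E_i(M)+E_{i-1}(M),\\
E_i(M,\xi)&=\sup_\rho e_i(M,\rho_\xi), & P_i(M,\xi)&=E_i(M,\xi)+E_{i-1}(M,\xi).
\end{align*}
Let $P(M)$ and $P(M,\xi)$ be the sums over $i$ of the $P_i(M)$ and of the $P_i(M,\xi)$.

\begin{Main}
Let $M$ be a closed connected manifold of dimension $n$.
\begin{enumerate}
\item For every non-zero $\xi$ the limit $\mu(M,\xi)=\lim_{k\to\infty}\MM(M(\xi,k))/k$ exists and equals $\inf_k\MM(M(\xi,k))/k$.

\item Let $n\geq6$ and let $\pi_1(M)$ be virtually polycyclic. For every non-zero $\xi$ the number $P(M,\xi)$ is rational, and there is $a$ such that for all $k\geq 1$
$$kP(M,\xi)\leq\MM(M(\xi,k))\leq kP(M,\xi)+a.$$

\item Under the same assumptions there is a number $a'$, depending only on $\pi_1(M)$, such that every connected finite cover $N$ of $M$ satisfies
$$P(N)\leq\MM(N)\leq P(N)+(n+1)a'.$$

\item For every $n\geq6$ there are $M$, $\xi$ and $c>0$ such that for all large $k$
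$$\MM(M(\xi,k))\geq k\mu(M,\xi)+ck^{1/5}.$$
\end{enumerate}
\end{Main}

\noindent{\it Remarks.}
1) The proofs of (2) and (3) give the same estimates for $\MM_i$, with $P_i$ in place of $P$. They also apply to stable Morse numbers (\S5.2).

2) For $\pi_1(M)\approx\Z^m$ the number $P(M,\xi)$ is an integer, equal to $B(M)+2Q(M)$ for generic $\xi$ (\S5.1). In general it is built from twisted Novikov Betti numbers; compare \cite{P2}.

3) Pajitnov conjectured that for $\pi_1(M)\approx\Z^m$, $n\geq 6$, the normalized Morse numbers tend to $B(M)+2Q(M)$ along every tower of subgroups with trivial intersection. Theorem \ref{amen} proves this, in a form valid for amenable groups.

\medskip
Here is the plan of the proof. The first three sections are algebraic. In \S1 we show that a chain complex can be made smaller if the cokernels of its differentials have few generators. In \S2 we count these generators over polycyclic group rings, using theorems of Stafford and Roseblade. In \S3 we construct a finitely presented module over another group ring, whose direct powers need an unbounded but sublinear number of generators. In \S4 we pass from complexes to Morse functions. Then \S2 gives (3), which implies (2), and \S3 gives (4).

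\section{Reduction of chain complexes}

Modules are right modules, and $d(X)$ is the least number of generators of $X$. In this section $R=\Z H$ for a group $H$. A \emph{complex} is a finitely generated free based chain complex over $R$, and $\sim$ denotes simple homotopy equivalence.

We use the following consequences of the mapping cone construction and the additivity of torsion. Let $C'\subset C$ be a based subcomplex with quotient $C''$.
\begin{itemize}
\item[(A)] If $C'\sim D'$ and $C''\sim D''$, then $C$ is simply equivalent to a complex with terms $D'_i\oplus D''_i$.
\item[(B)] If $C\sim D$, then $C''$ is simply equivalent to a complex with terms $D_i\oplus C'_{i-1}$, and $C'$ to a complex with terms $D_i\oplus C''_{i+1}$.
\end{itemize}

A \emph{move} is one of the following operations: adding a multiple of a basis element to another one of the same degree; multiplying a basis element by $\pm h$, $h\in H$; adding or deleting a \emph{trivial summand} $R\xleftarrow{1}R$. If the matrix of a differential has an entry $1$, we can clear its row and column by moves and delete a trivial summand. We call this \emph{cancellation}.

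The first lemma is a well-known form of the Cockcroft--Swan theorem. We include a proof to keep track of degrees.

\begin{lemm}\label{moves}
Let $C\sim D$ be concentrated in degrees $[l,m]$, $l<m$. Then $C$ can be transformed into $D$ by moves within these degrees.
\end{lemm}

\begin{proof}
Take a simple equivalence $C\to D$. For $l<i\leq m$ add to $C$ the complex $D_i\xleftarrow{1}D_i$ in degrees $i-1,i$, and map it to $D$ by $(\pr,1)$. The equivalence becomes surjective; in degree $l$ this follows from surjectivity on $H_l$. Its kernel is acyclic with stably free terms. Hence the kernel splits off, and it is a sum of complexes $L\xleftarrow{1}L$ with $L$ stably free. So, after adding trivial summands to $C$ and $D$, we have an isomorphism $\phi$ between them with zero torsion.

For $i=l,\dots,m-1$ in turn, add to both sides trivial summands in degrees $i,i+1$, and extend $\phi$ to them by the matrix $\phi_i^{-1}$ in both degrees. Now $[\phi_i]=0$ in $\mathrm{Wh}(H)$ for $i<m$, and therefore also for $i=m$. After one more stabilization each $\phi_i$ is a product of matrices of moves.
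\end{proof}

Recall that if $R$ has stable rank $\leq s$, then elementary column operations carry every right invertible row of length $>s$ to $(1,0,\dots,0)$. Note also that a right invertible matrix over $R$ has at least as many columns as rows (apply the augmentation).

\begin{lemm}\label{cancel}
Let $C$ be a complex, $a=\rk C_i$ and $d=d(\Coker\pr_{i+1})$.
\begin{enumerate}
\item After adding $d$ trivial summands in degrees $i,i+1$ and changing the basis by moves, $a$ of the $a+d$ rows of $\pr_{i+1}$ form a right invertible matrix.
\item If $R$ has stable rank $\leq s$ and $a>d+s$, then the total rank of $C$ can be lowered by moves in degrees $i,i+1$.
\end{enumerate}
\end{lemm}

\begin{proof}
1) Let $A$ be the matrix of $\pr_{i+1}$, and let $B$ be an $a\times d$ matrix whose columns generate the cokernel. Row operations turn
$\left(\begin{smallmatrix}A&0\\0&1\end{smallmatrix}\right)$ into
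$\left(\begin{smallmatrix}A&B\\0&1\end{smallmatrix}\right)$.
The matrix $(A\ B)$ is surjective, hence right invertible. Call its rows \emph{marked}.

2) While more than $s$ marked rows remain, they have length $>s$. We bring one of them to the form $(1,0,\dots,0)$ and cancel it. The other marked rows still form a right invertible matrix. In this way we make $a-s>d$ cancellations.
\end{proof}

For direct powers no assumption on the stable rank is needed.

\begin{lemm}\label{powers}
Let $C=\{R^a\leftarrow R^b\}$ be concentrated in degrees $2,3$, and let $X=H_2(C)$. Assume that $d(X^k)=o(k)$. Then $b\geq a$, and $C^k$ is simply equivalent to a complex in degrees $2,3,4$ with ranks $o(k)$, $(b-a)k+o(k)$, $o(k)$.
\end{lemm}

\begin{proof}
Fix $l$ and put $d=d(X^l)$. Lemma \ref{cancel}(1) replaces the matrix of $C^l$ by a block of size $(al+d)\times(bl+d)$ with $al$ marked rows. Thus $bl+d\geq al$ for all $l$, so $b\geq a$.

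In $C^k$ form $[k/l]$ such blocks, and add $al$ trivial summands in degrees $3,4$. This gives $\pr_3$ a set of $al$ zero columns, which we call \emph{spare}. Now treat the blocks in turn. Add to the spare columns combinations of the columns of the current block, so that they form the identity matrix in its marked rows. Cancel these rows against the spare columns. The later blocks are not affected, and the columns of the current block still vanish in their rows. So $al$ of these columns can serve as the next spare columns.

At the end the rank is at most $kd/l+al$ in degree $2$, and it is $al$ in degree $4$. The Euler characteristic determines the rank in degree $3$. It remains to let $l$ tend to infinity slowly with $k$.
\end{proof}

\section{Complexes over polycyclic group rings}

For a representation $\rho$ of $H$ on $F^r$, where $F$ is a field, and for a finitely generated module $X$ over $R=\Z H$, put $\dim_\rho X=\frac1r\dim_F(X\otimes_RF^r)$. The numbers $e_i,E_i,P_i$ are defined for complexes as they were for spaces. If $c_j=\rk C_j$, then
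\begin{equation}\label{ei}
\begin{split}
e_i(C,\rho)&=\sum_{j\leq i}(-1)^{i-j}c_j-\frac1r\rk\rho(\pr_{i+1})\\
&=\dim_\rho\Coker\pr_{i+1}+\sum_{j<i}(-1)^{i-j}c_j.
\end{split}
\end{equation}
The first line gives $\sum_{j\leq i}(-1)^{i-j}c_j\geq E_i(C)$. Adding two consecutive inequalities, we get the Morse inequality
\begin{equation}\label{morse}
c_i\geq P_i(C).
\end{equation}

Now let $H$ be virtually polycyclic, of Hirsch length $h$. Then $R$ is left and right Noetherian of Krull dimension $h+1$, and so its stable rank is at most $h+2$ (\cite{MR}, \S\S6.6, 11.3). For a prime ideal $\gp$ let $\mathcal Q_\gp$ be the simple Artinian quotient ring of $R/\gp$. The \emph{normalized rank} of $X$ at $\gp$ is the rational number
$$r_\gp(X)=\operatorname{length}(X\otimes_R\mathcal Q_\gp)/\operatorname{length}(\mathcal Q_\gp).$$
The \emph{patch topology} on the set of prime ideals is compact. The basic neighborhoods of $\gp$ in it are the sets $\{\mathfrak q\mid \mathfrak q\supset\gp,\ \mathfrak q\not\supset I\}$, where $I\supsetneq\gp$ is an ideal. We need three known theorems.

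\begin{itemize}
\item[(a)] (Roseblade \cite{Ro}.) Every prime ideal of $R$ is an intersection of maximal ideals of finite index.
\item[(b)] (Stafford's continuity theorem \cite{St}; see also \cite{Go}.) The function $\gp\mapsto r_\gp(X)$ is continuous in the patch topology.
\item[(c)] (Stafford's Forster--Swan theorem \cite{St}.) If $m\geq1$ is an integer and $r_\gp(X)\leq m$ for all $\gp$, then $d(X)\leq m+\operatorname{Kdim}R$.
\end{itemize}

By (a), the maximal ideals $\gm$ of finite index are dense in the patch topology. For such an ideal $r_\gm(X)=\dim_\rho X$, where $\rho$ is the simple $R/\gm$-module. So (b) and (c) give
\begin{equation}\label{gen}
d(X)\leq\sup_{\rho\text{ finite}}\dim_\rho X+h+2.
\end{equation}

\begin{prop}\label{poly}
Every complex $C$ over $R$ concentrated in degrees $[0,n]$ is simply equivalent to a complex $D$ in the same degrees with $\rk D_i\leq P_i(C)+4h+8$ for all $i$.
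\end{prop}

\begin{proof}
Choose $D\sim C$ in degrees $[0,n]$ with the least total rank, and put $d_i=\rk D_i$. By Lemma \ref{cancel}(2), $d_i\leq d(\Coker\pr_{i+1})+h+2$; for $i=n$ this is obvious. With (\ref{gen}) and (\ref{ei}) we obtain
$$\sum_{j\leq i}(-1)^{i-j}d_j\leq E_i(C)+2h+4.$$
Add these inequalities for $i$ and $i-1$.
\end{proof}

\section{A module with intermediate growth of generators}

\begin{theo}\label{module}
There are a finitely presented group $K$, a finitely presented $\Z K$-module $X$ and $c>0$ such that $d(X^k)=o(k)$ and $d(X^k)\geq ck^{1/5}$ for all large $k$.
\end{theo}

We first construct such a module $L$ over a finitely presented ring $S$. The idea is as follows. Modulo a prime $p$, the relations of $S$ describe a flow on the discrete torus $\F_p^6$ which produces a copy of $L$ out of nothing. In a suitable representation of $S$ one needs about $p^5$ generators to make use of this flow, since that is the size of a cut through the torus. But the representation has dimension only $p^4$.

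\subsection{The ring}
Write $g\in\Z^6$ as $(a,b,c)$ with $a,b,c\in\Z^2$, and define maps $\Z^6\to\Z^4$ by
$$\alpha g=(b,c),\qquad\beta g=(a,c),\qquad\gamma g=(a,b).$$
Let $\Omega\subset\Z^6$ consist of $0$ and the basis vectors $\epsilon_1,\dots,\epsilon_6$. The symbol $[\delta=0]$ means $1$ if $\delta=0$, and $0$ otherwise. The ring $S$ has generators
$$s_i^{\pm1},\ h_i,\ h_i'\ \ (1\leq i\leq4),\quad J,\quad U_\omega,\ V_\omega\ \ (\omega\in\Omega),\quad Z_{\delta,1},\ Z_{\delta,2}\ \ (\delta\in\Omega-\Omega).$$
Put $f_i=1-h_ih_i'$, $f=f_1f_2f_3f_4$, and $s^x=\prod_i s_i^{x_i}$ for $x\in\Z^4$. The relations are:
\begin{itemize}
\item[(R1)] $s_ih_is_i^{-1}=h_i-1$, $\ h_ih_i'=h_i'h_i$, $\ h_i^2h_i'=h_i$, and $s_i,h_i,h_i'$ commute with $s_j,h_j,h_j'$ for $j\neq i$;
\item[(R2)] $s_iJ=Js_i=J$ and $fJf=f$;
\item[(R3)] $U_\omega$ commutes with $h_3,h_4$, and $V_\omega$ commutes with $h_1,h_2$;
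\item[(R4)] for every $\delta\in\Omega-\Omega$,
$$\sum_{\omega-\omega'=\delta}U_\omega s^{-\beta\delta}V_{\omega'}s^{\gamma\delta}-[\delta=0]J=\sum_{i=1,2}(h_iZ_{\delta,i}-Z_{\delta,i}h_{i+2}).$$
\end{itemize}

By (R1) the elements $f_i(m)=s_i^mf_is_i^{-m}$, $m\in\Z$, are idempotents, and for $z\in S$
\begin{equation}\label{eigen}
zh_i=mz\iff z=zf_i(m),\qquad h_iz=mz\iff z=f_i(m)z.
\end{equation}
The same holds in every quotient ring of $S$. For $W\in S$ and $x,y\in\Z^4$ define the \emph{entry} $W[x,y]=fs^{-x}Ws^yf$. Then
$$(h_iW)[x,y]=x_iW[x,y],\qquad(Wh_i)[x,y]=y_iW[x,y],\qquad J[x,y]=f.$$
Set $u_\omega(g)=U_\omega[\alpha g,\beta g]$ and $v_\omega(g)=V_\omega[\beta g,\gamma g]$.

\begin{lemm}
For all $g\in\Z^6$ and $\delta\in\Omega-\Omega$,
\begin{equation}\label{flow}
\sum_{\omega-\omega'=\delta}u_\omega(g)\,v_{\omega'}(g+\delta)=[\delta=0]f.
\end{equation}
\end{lemm}

\begin{proof}
Take the entry $[\alpha g,\gamma g]=[(b,c),(a,b)]$ of (R4). On the right we get $0$.

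The element $V'=s^{-\beta\delta}V_{\omega'}s^{\gamma\delta}$ commutes with $h_1,h_2$, because $\beta\delta$ and $\gamma\delta$ have the same first two coordinates. Put $z=fs^{-\alpha g}U_\omega$ and $z'=V's^{\gamma g}f$. By (\ref{eigen}),
$$z=zf_3(c_1)f_4(c_2),\qquad z'=f_1(a_1)f_2(a_2)z'.$$
The product of these four idempotents is $s^{\beta g}fs^{-\beta g}$. Hence $zz'=u_\omega(g)V'[\beta g,\gamma g]=u_\omega(g)v_{\omega'}(g+\delta)$.
\end{proof}

Our module is
$$L=fS\Big/\sum_{\omega\in\Omega}v_\omega(-\omega)S.$$
It is finitely presented, since $f$ is an idempotent.

\begin{lemm}\label{upper}
$d(L^k)=o(k)$.
\end{lemm}

\begin{proof}
We first work in $\bar S=S/pS$, for a prime $p$. By (\ref{eigen}), $f_i(p)=f_i(p)f_i(0)=f_i(0)$. So $s_i^p$ commutes with $f$, and $s_i^pf=s_i^pfJf=fJf=f$. Therefore $u_\omega(g)$ and $v_\omega(g)$ depend only on the class of $g$ in $\Gamma=\F_p^6$.

Form the $\Gamma\times\Gamma$ matrices with entries $\mathbf u(g,g+\omega)=u_\omega(g)$ and $\mathbf v(g+\omega,g)=v_\omega(g)$, all other entries being zero. They act on $Y=(f\bar S)^\Gamma$, and $\mathbf{uv}$ is the identity by (\ref{flow}). Consider the homomorphism
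$$Y\to Y\oplus L/pL,\qquad w\mapsto(\mathbf uw,\ \text{the class of }w_0).$$
It sends $\mathbf vw$ to $(w,0)$, and its second component is onto. So it is onto. Iterating, we see that $(L/pL)^k$ is a quotient of $Y$ for every $k$. Thus $d(L^k/pL^k)\leq p^6$.

Now fix $q\geq 1$. We have $(m-m')f_1(m)f_1(m')=0$, so the idempotents $s_1^mfs_1^{-m}$, $0\leq m<q$, are orthogonal in $S[1/q!]$. Hence $L^q[1/q!]$ is cyclic. So $L^k$ has a submodule with $\lceil k/q\rceil$ generators such that the quotient is killed by a power of $q!$. For each prime $p\leq q$ add $p^6$ elements generating $L^k$ modulo $p$. The new quotient is divisible by $q!$, so it vanishes. Thus $d(L^k)\leq k/q+1+q^7$ for all $k$ and $q$.
\end{proof}

\subsection{The lower bound}
We use Bergman's theorem (\cite{Be}, Th.~6.2). Let $\mathcal A$ be a finitely generated commutative monoid in which $x+y=0$ implies $x=y=0$. Let $I\neq0$ be an element such that every element of $\mathcal A$ is a summand of a multiple of $I$. Then over any field there is an algebra $T$ whose monoid of finitely generated projective modules is isomorphic to $\mathcal A$, with $T$ corresponding to $I$.

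The last step of the next proof is modelled on the width bounds for pigeonhole formulas in proof complexity \cite{BW}.

\begin{lemm}\label{lower}
$d(L^k)\geq k^{1/5}/420$ for $k\geq32$.
\end{lemm}

\begin{proof}
Choose a prime $p$ with $k^{1/5}/2\leq p\leq k^{1/5}$, and put $\Gamma=\F_p^6$. Let $\mathcal A$ have generators $I$, $\Pi$, $A_{g,\omega}$ ($g\in\Gamma$, $\omega\in\Omega$), and for each $g\in\Gamma$ two relations
$$(g^-)\quad I=\sum_\omega A_{g,\omega},\qquad\qquad(g^+)\quad I=\sum_\omega A_{g-\omega,\omega}+[g=0]\Pi.$$
No side of a relation is empty, so Bergman's theorem applies. It gives an $\F_p$-algebra $T$. We regard the generators as projective $T$-modules, and the relations as fixed direct decompositions of $T$.

\emph{A representation of $S$.} Let $\hat v_\omega(g)\in T=\operatorname{End}(T_T)$ be the projection onto $A_{g,\omega}$ in the decomposition $g^-$, followed by its inclusion in the decomposition $(g+\omega)^+$. Let $\hat u_\omega(g)$ be the similar map in the opposite direction. Then
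\begin{equation}\label{model}
\sum_\omega\hat u_\omega(g)\hat v_\omega(g)=1,\qquad\hat u_\omega(g)\hat v_{\omega'}(g+\omega-\omega')=0\quad(\omega\neq\omega').
\end{equation}
We map $S$ to the ring of matrices over $T$ with rows and columns indexed by $x\in\F_p^4$. Let $s_i$ be the shift raising $x_i$ by one. Let $h_i$ be diagonal with entries $x_i$, and let $h_i'$ be diagonal with entries $x_i^{-1}$, or $0$ where $x_i=0$. Let all entries of $J$ be $1$. Let $U_\omega$ have the entries $\hat u_\omega(g)$ at the places $(\alpha g,\beta g)$, let $V_\omega$ have the entries $\hat v_\omega(g)$ at the places $(\beta g,\gamma g)$, and let their other entries be zero. Then $f$ is the matrix unit at $(0,0)$, and (R1)--(R3) hold.

By (\ref{model}), the left side of (R4) vanishes at every place $((b,c),(a,b'))$ with $b=b'$. At any other place one of the numbers $b_i-b_i'$ is invertible. So (R4) can be solved for the $Z_{\delta,i}$ entry by entry.

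This makes $T^{p^4}$ an $(S,T)$-bimodule, and
$$L\otimes_ST^{p^4}=T\Big/\sum_\omega\hat v_\omega(-\omega)T\approx\Pi.$$
Hence $\Pi^k$ is generated by $d=p^4d(L^k)$ elements. It suffices to prove that $d\geq p^5/210$. Since $k\geq p^5$, we may assume that $k>7d$.

\emph{The cut.} As $\Pi^k$ is a direct summand of $T^d$, a sequence of applications of the relations leads from the word $dI$ to a word containing $k\Pi$. At each moment let $\lambda(g^+)$ be the net number of times the relation $g^+$ has been applied from left to right. Let $\lambda(g^-)$ be the net number of times $g^-$ has been applied from right to left. In the current word $\Pi$ has multiplicity $\lambda(0^+)$, and $A_{g,\omega}$ has multiplicity $\lambda((g+\omega)^+)-\lambda(g^-)$. Each relation exchanges one letter $I$ for seven letters $A$. So the word never contains more than $7d$ letters $A$.

The graph with edges joining $g^-$ to $(g+\omega)^+$ is connected. Hence at the end $\lambda\geq k-7d>0$ everywhere. At the start $\lambda=0$, and each step changes one value of $\lambda$. So at some moment the set $\Sigma=\{g\mid\lambda(g^-)>0\}$ has exactly $[p^6/2]$ elements.

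Join each point of $\Sigma$ to each point of $\Gamma\setminus\Sigma$ by correcting the coordinates in order, using steps $g\to g+\epsilon_i$. There are at least $p^{12}/5$ such paths, and a given step lies on at most $p^7$ of them. So at least $p^5/5$ steps have exactly one end in $\Sigma$. For such a step $\lambda(g^-)\neq\lambda((g+\epsilon_i)^-)$, so the word contains $A_{g,\epsilon_i}$ or $A_{g+\epsilon_i,0}$. Each letter arises from at most six steps. Therefore $7d\geq p^5/30$.
\end{proof}

\subsection{Proof of Theorem \ref{module}}
Let $K=\mathrm{St}_4(S)$ be the Steinberg group, with its usual generators $x_{ij}(r)$. The group $\mathrm{St}_4$ of a finitely presented ring is finitely presented (Krsti\'c and McCool \cite{KM}, Th.~3).

Let $X=L^4$ be the module of rows, on which $K$ acts by elementary matrices. The map $\Z K\to M_4(S)$ is onto, so
$$d(L^k)/4\leq d_{\Z K}(X^k)\leq d(L^k).$$
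By Lemmas \ref{upper} and \ref{lower}, it remains to show that $X$ is finitely presented. Since $L$ is finitely presented over $S$, it is enough to do this for the $\Z K$-module $S^4$.

Let $Y$ be the $\Z K$-module with generators $y_1,\dots,y_4$ and relations
$$y_lx_{ij}(r)=y_l\quad(l\neq i),\qquad y_ix_{ij}(1)=y_i+y_j,$$
where $r$ runs through $1$ and the generators of $S$. The first relation then holds for all $r\in S$. Indeed, $x_{ij}$ is additive, and $x_{ij}(rr')=[x_{im}(r),x_{mj}(r')]$ with $m\notin\{i,j,l\}$.

Put $w_{ij}(r)=y_ix_{ij}(r)-y_i$. For distinct $i,j,l$ apply to $y_i$ the identity $x_{ij}(r)x_{jl}(r')=x_{jl}(r')x_{ij}(r)x_{il}(rr')$. We get
\begin{equation}\label{stein}
w_{ij}(r)x_{jl}(r')=w_{il}(rr')+w_{ij}(r)x_{il}(rr').
\end{equation}
For $r=1$ this says that $w_{jl}(r')=w_{il}(r')$. So we may write $w_j$ for $w_{ij}$.

If $m\neq j$, then $x_{ml}(r')$ fixes $w_j(r)$: for $i\notin\{j,m,l\}$ it fixes $y_i$ and commutes with $x_{ij}(r)$. It follows that $w_j$ is additive, and (\ref{stein}) becomes $w_j(r)x_{jl}(r')=w_j(r)+w_l(rr')$. Thus $(r_j)\mapsto\sum_j w_j(r_j)$ is a $K$-homomorphism $S^4\to Y$. It is onto, since $w_j(1)=y_j$, and the natural map $Y\to S^4$ is its left inverse. So $S^4\approx Y$. \qed

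\section{Proof of the main theorem}

We use the handle theory from the proof of the $s$-cobordism theorem (\cite{Ke}, \cite{Wa}, \cite{Sh}). Let $W$ be a connected cobordism of dimension $n\geq6$, and suppose that both inclusions $\pr_jW\subset W$ induce isomorphisms of $\pi_0$ and $\pi_1$. Then $W$ has a handle decomposition with indices in $[2,n-2]$. Moreover, every move on its chain complex within these degrees is realized by a change of the decomposition.

The next proposition is a quantitative version of a known argument; compare \cite{Sh} and \cite{MTW}, \S2.1. We write $m_i(f)$ for the number of critical points of $f$ of index $i$.

\begin{prop}\label{real}
Let $N$ be a closed connected manifold of dimension $n\geq6$. Suppose that $\pi_1(N)$ has a presentation complex with at most $g$ cells. Suppose also that $C_*(\wi N)\sim D$, where $D$ is concentrated in degrees $[0,n]$ and has ranks $d_i$. Then $N$ has a Morse function $f$ with
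$$m_i(f)\leq d_i+4g+d_0+d_1+d_{n-1}+d_n\quad\text{for all }i,$$
and with $m_i(f)\leq g$ for $i=0,1,n-1,n$.
\end{prop}

\begin{proof}
Embed two disjoint copies of the presentation complex in $N$, inducing isomorphisms of fundamental groups. Their regular neighborhoods are handlebodies with at most $g$ handles, of index $\leq2$. By general position the cobordism $W$ between these neighborhoods satisfies the conditions above. Let $C^W$ be its handle complex, in degrees $[2,n-2]$.

The resulting handle complex of $N$ has a based filtration with three quotients. The middle one is $C^W$. The other two have total rank $\leq g$ each, and lie in degrees $[0,2]$ and $[n-2,n]$. Applying (B) twice, we get $C^W\sim D'$, where $D'$ lies in degrees $[0,n]$ and has the basis of $D$ with at most $2g$ further elements.

Since $H_0(D')=0$, the differential $D'_1\to D'_0$ has a section. It defines a chain map from $D'_0\xleftarrow{1}D'_0$ to $D'$. Pass to the cone of this map and cancel the identity block in degrees $0,1$. The effect is to move the basis elements of degree $0$ to degree $2$. In the same way we move degree $1$ to degree $3$. Dually, since the cohomology vanishes in degrees $n,n-1$, we move these degrees to $n-2,n-3$.

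The new complex lies in degrees $[2,n-2]$. By Lemma \ref{moves} it comes from a handle decomposition of $W$. Now add the handles of the two neighborhoods.
\end{proof}

\begin{lemm}\label{local}
Let $A$ be a subcomplex of a finite complex $N$, with $\nu$ cells outside $A$. Then $|e_i(N,\rho)-e_i(A,\rho)|\leq\nu$ for every local system $\rho$ on $N$.
\end{lemm}

\begin{proof}
Let $\rho$ have rank $r$. Attaching a $j$-cell raises $\dim H_j$ by some $x\in[0,r]$ and lowers $\dim H_{j-1}$ by $r-x$.
\end{proof}

\begin{proof}[Proof of the point (1)]
Let $T$ be the generating translation of $M(\xi)$. Choose a proper smooth function $\theta$ on $M(\xi)$ with $\theta\circ T=\theta+1$. Fix $k$, and let $f$ be the lift of a Morse function on $M(\xi,k)$ with the least number of critical points. For each $0\leq j<k$ choose a Morse function $f_j$ on $M(\xi)$ equal to $f\circ T^j$ where $\theta\leq0$, and to $f$ where $\theta\geq1$.

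Let $l\geq2$ and $l\equiv j\pmod k$. Then $f_j\circ T^l=f_j$ on $\theta^{-1}([-1,0])$. So the restriction of $f_j$ to $\theta^{-1}([-1,l])$ descends to a Morse function on $M(\xi,l)$. Hence
$$\MM(M(\xi,l))\leq\lceil l/k\rceil\,\MM(M(\xi,k))+C_k,$$
with $C_k$ independent of $l$. Thus $\limsup_l\MM(M(\xi,l))/l\leq\MM(M(\xi,k))/k$ for every $k$.
\end{proof}

\begin{proof}[Proof of the point (3)]
The lower bound is (\ref{morse}), applied to the Morse complex.

Let $h$ be the Hirsch length of $G=\pi_1(M)$. Every subgroup of $G$ has a subnormal series with at most $h$ infinite cyclic factors and one finite factor of bounded order. So all subgroups have presentation complexes with at most $g$ cells, where $g$ depends only on $G$.

Apply Proposition \ref{real} to the complex given by Proposition \ref{poly}. For $i=0,1,n-1,n$ we have $P_i(N)\leq m_i(f)\leq g$. Hence for all $i$
$$m_i(f)\leq P_i(N)+8g+5(4h+8).\qedhere$$
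\end{proof}

\begin{proof}[Proof of the point (2)]
Put $M_k=M(\xi,k)$ and $G_k=\xi^{-1}(k\Z)$. In view of (3), the estimate will follow from
\begin{equation}\label{cyc}
kE_i(M,\xi)\leq E_i(M_k)\leq kE_i(M,\xi)+2\nu,
\end{equation}
with $\nu$ independent of $k$.

Let $\rho:G\to GL_r(\F_p)$. The restriction of $\rho_\xi$ to $G_k$ is defined over $\F_p(t^k)$; call this representation $\sigma$. Since $\F_p(t)=\bigoplus_{0\leq j<k}t^j\F_p(t^k)$, the representation $\rho_\xi$, regarded over $\F_p(t^k)$, is induced from $\sigma$. By Shapiro's lemma $e_i(M_k,\sigma)=ke_i(M,\rho_\xi)$. The substitution $t^k=1$ does not increase the ranks of the differentials. So $e_i(M_k,\rho|G_k)\geq e_i(M_k,\sigma)$ by (\ref{ei}). This proves the first inequality.

For the second one, triangulate $M$ and represent $\xi$ by an integral cocycle $z$. The vertices of $M_k$ are the pairs $(w,j)$, where $w$ is a vertex of $M$ and $0\leq j<k$. Along an edge, $j$ changes by the value of $z$ modulo $k$. Remove the open simplices having an edge on which reduction modulo $k$ actually occurs. Their number is bounded by a constant $\nu$, and the remaining subcomplex $A$ lifts to $M(\xi)$.

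Let $\sigma$ now be any finite representation of $G_k$, and let $\rho$ be the induced representation of $G$. Then $\rho_\xi$ is induced from $\sigma_\xi$. On $A$ the local systems $\sigma_\xi$ and $\sigma\otimes\F_p(t)$ are isomorphic. By Lemma \ref{local},
$$e_i(M_k,\sigma)\leq e_i(M_k,\sigma_\xi)+2\nu=ke_i(M,\rho_\xi)+2\nu.$$
This proves (\ref{cyc}).

It remains to show that $\sup_\rho\dim_{\rho_\xi}X$ is rational, where $X$ is the cokernel of a differential of $C_*(\wi M)$. By right exactness of the tensor product we may restrict to irreducible $\rho$. Let $R'=\Z G[t^{\pm1}]$, and let $X'$ be the $R'$-module induced from $X$ along $g\mapsto gt^{\xi(g)}$. If $\gm\subset\Z G$ is the annihilator of $\rho$, then $\gm R'$ is prime and $\dim_{\rho_\xi}X=r_{\gm R'}(X')$. By (b) of \S2 the numbers $r_\gp(X')$ form a compact subset of $\Q$. Our supremum belongs to this subset.
\end{proof}

\begin{proof}[Proof of the point (4)]
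Take $K$ and $X$ from Theorem \ref{module}. Put $R=\Z K$, and let $C=\{R^a\leftarrow R^b\}$ be a presentation of $X$, placed in degrees $2,3$. Let $V$ be a closed oriented $(n-1)$-manifold with $\pi_1(V)=K$. Attach $a$ trivial $2$-handles to $V\times[0,1]$. Then attach $b$ handles of index $3$ along connected sums of parallel copies of the new $2$-spheres, so that the resulting cobordism $W$ has handle complex $C$. Both ends of $W$ have fundamental group $K$, since $n-3\geq3$. The reversed cobordism has the dual complex $C^*$, in degrees $n-3,n-2$.

Let $M$ be the double of $W$, and let $\xi$ be dual to $V$. The cover $M_k=M(\xi,k)$ is a cyclic chain of $2k$ copies of $W$, each the mirror image of the preceding one. It retracts onto $W$, so $\pi_1(M_k)\approx K\times\Z$.

Cut $M_k$ along a copy of $V$. For $l\geq1$ the union of the first $l+1$ copies of $W$ retracts, by folding, onto the union of the first $l$ copies. So the corresponding extensions of handle complexes split, by triangular changes of bases. Consequently $C_*(\wi M_k)$ is simply equivalent to a complex $D$ in degrees $[0,n]$ which has a based filtration with quotients
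$$C_*(\wi V),\qquad(C\oplus C^*)^k,\qquad C_{*-1}(\wi V),$$
all with scalars extended to $\Z[K\times\Z]$. The last quotient comes from closing the cut. Lemma \ref{powers} and its dual, property (A) and Proposition \ref{real} give $\MM(M_k)\leq2(b-a)k+o(k)$. Thus $\mu(M,\xi)\leq2(b-a)$.

Now let $f$ be any Morse function on $M_k$, with Morse complex $C^f$. With trivial coefficients $\Q$, both $H_3(C)$ and $H_{n-3}(C^*)$ have dimension $\geq b-a$. So
\begin{equation}\label{high}
\sum_{i\geq3}m_i(f)\geq2(b-a)k-O(1).
\end{equation}
Choose chain maps $\phi:C^f\to D$, $\psi:D\to C^f$ and a homotopy $\eta$ with $1=\phi\psi+\pr\eta+\eta\pr$. Then $D_2/\pr D_3$ is generated by the images of $C^f_2$ and $D_1$, and $\rk D_1$ is bounded. On the other hand, $D_2/\pr D_3$ maps onto a quotient of $X^k$ by a bounded number of elements; here the factor $\Z$ acts trivially on $X^k$. Hence
$$m_2(f)\geq d(X^k)-O(1)\geq ck^{1/5}-O(1).$$
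Adding (\ref{high}), we get $\MM(M_k)\geq k\mu(M,\xi)+ck^{1/5}-O(1)$. The assertion follows, with a smaller $c$.
\end{proof}

\section{Further results and problems}

\subsection{Free abelian groups}
Let $G=\pi_1(M)\approx\Z^m$. For a field $F$ let $\tau_F$ be the tautological representation of rank one over the field of fractions $F(G)$ of $F[G]$. In \cite{P1}, $B_i(M)$ is the dimension of $H_i(M;\tau_\Q)$. The number $Q_i(M)$ counts those $j\geq1$ for which the $j\times j$ minors of $\pr_{i+1}$ are not all zero, but are all divisible by some prime number. Their sums over $i$ are $B(M)$ and $Q(M)$. By (\ref{ei}),
\begin{equation}\label{Q}
\begin{split}
Q_i(M)&=\rk\tau_\Q(\pr_{i+1})-\min_p\rk\tau_{\F_p}(\pr_{i+1})\\
&=\max_pe_i(M,\tau_{\F_p})-e_i(M,\tau_\Q).
\end{split}
\end{equation}

The irreducible finite representations of $G$ come from characters $\chi$ with values in finite fields. So $E_i(M,\xi)=\max_\chi e_i(M,\chi t^\xi)$ is an integer for every $\xi$.

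Outside finitely many hyperplanes, $\xi$ is injective on the support of every minor of every differential. Then a minor vanishes at $\chi t^\xi$ if and only if it is divisible by the characteristic. So (\ref{Q}) gives $P_i(M,\xi)=B_i+Q_i+Q_{i-1}$, and we recover the theorem of \cite{P1}.

For a non-generic example let $M=N\times S^1$, where $\pi_1(N)\approx\Z$ and $\dim N\geq5$, and let $\xi$ come from $N$. In \cite{P1}, \S5.2, it is shown that $\mu(M,\xi)\geq B(N)$. The K\"unneth formula now gives the exact value
$$\mu(M,\xi)=2\sum_i\max_p\dim H_i(N;\tau_{\F_p}).$$

\subsection{Stable Morse numbers}
Consider Morse functions on $N\times\mathbf R^l$ equal to a non-degenerate quadratic form outside a compact set. Up to a shift of degrees, their Morse complexes are homotopy equivalent to $C_*(\wi N)$, so (\ref{morse}) applies. Hence the stable Morse number of $N$ lies between $P(N)$ and $\MM(N)$. Points (2) and (3) of the Main Theorem therefore hold for it too.

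\subsection{Non-cyclic covers and amenable groups}
A sequence of subgroups $G_k\subset G$ of finite index is a \emph{Farber sequence} if, for each $g\neq1$, the proportion of points of $G_k\backslash G$ fixed by $g$ tends to zero. A decreasing sequence of normal subgroups with trivial intersection is an example.

\begin{theo}\label{amen}
Let $M$ be closed and connected, $\dim M\geq6$, and let $G=\pi_1(M)$ be infinite and amenable. Let $G_k$ be a Farber sequence, with indices $a_k$ and covers $M_k$. Then the limits $B_i=\lim b_i(M_k)/a_k$ and $Q_i=\lim q_i(M_k)/a_k$ exist and do not depend on the sequence, and
$$\lim_{k\to\infty}\frac{\MM_i(M_k)}{a_k}=B_i+Q_i+Q_{i-1},\qquad
\lim_{k\to\infty}\frac{\MM(M_k)}{a_k}=\sum_i(B_i+2Q_i).$$
If $G\approx\Z^m$, then $B_i=B_i(M)$ and $Q_i=Q_i(M)$.
\end{theo}

This contains the Conjecture of \cite{P1}, \S5.3, which was proved there for towers satisfying an additional rank condition. For towers of normal subgroups, convergence of the normalized Betti numbers over a fixed field is due to L\"uck \cite{Lu} and to Linnell, L\"uck and Sauer \cite{LLS}. F\o lner sets were used to find small generating sets of $G_k$ in \cite{AJN}. The random order in the proof is the device of min-wise hashing \cite{Br}.

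\begin{proof}
Triangulate $M$. We first find subcomplexes $A_k\subset M_k$, with $\nu_k=o(a_k)$ simplices outside, such that every loop in $A_k$ is contractible in $M_k$.

Choose lifts of the vertices of $M$ to $\wi M$. Each oriented edge $ww'$ gets a label $s\in G$. Its lifts to $M_k$ join $(w,x)$ to $(w',xs)$, where $x\in G_k\backslash G$. Given $\varepsilon>0$, take a finite non-empty $\Phi\subset G$ with $|s\Phi\,\triangle\,\Phi|\leq\varepsilon|\Phi|$ for all labels $s$. Order $G_k\backslash G$ uniformly at random, and choose $\phi(x)\in\Phi$ so that $x\phi(x)$ is the least element of $x\Phi$. Call the edge above \emph{good} if $s=\phi(x)\phi(xs)^{-1}$.

For all but $o(a_k)$ points $x$ the map $g\mapsto xg$ is injective on $\Phi\cup s\Phi$. For such $x$ the edge is good whenever the least element of $x(\Phi\cup s\Phi)$ lies in $x(\Phi\cap s\Phi)$. This has probability at least $1-\varepsilon$. So for some order the proportion of bad edges is at most $\varepsilon+o(1)$. Let $A_k$ consist of the simplices all of whose edges are good. The product of the labels along a loop in $A_k$ equals $1$, as required. Letting $\varepsilon$ tend to zero slowly, we get $\nu_k=o(a_k)$.

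Write $e_i(\cdot,F)$ for constant coefficients, and put $p_i=b_i+q_i+q_{i-1}$. By the universal coefficient theorem,
\begin{equation}\label{uc}
q_i=\max_pe_i(\cdot,\F_p)-e_i(\cdot,\Q),\qquad
p_i=\max_pe_i(\cdot,\F_p)+\max_pe_{i-1}(\cdot,\F_p).
\end{equation}
So $p_i(A_k)\leq p_i(M_k)+2\nu_k$, by Lemma \ref{local}.

Collapsing each component of $A_k$ to a point does not change $\pi_1(M_k)$. Hence $G_k$ has a presentation complex with at most $\nu_k+1$ cells. Next, $C_*(\wi M_k)$ contains the based subcomplex $C_*(A_k)\otimes_\Z\Z G_k$, with quotient of total rank $\nu_k$. The Smith normal form reduces $C_*(A_k)$ to a complex with ranks $p_i(A_k)$. By (A), $C_*(\wi M_k)$ is simply equivalent to a complex with ranks at most $p_i(M_k)+3\nu_k$. Apply Proposition \ref{real}. The Morse inequalities $p_i(M_k)\leq m_i(f)$ bound $p_i(M_k)$ by $\nu_k+1$ in the four extreme degrees, and we obtain
\begin{equation}\label{sharp}
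p_i(M_k)\leq\MM_i(M_k)\leq m_i(f)\leq p_i(M_k)+23\nu_k+8\quad\text{for all }i.
\end{equation}

It remains to study the limits. The homology of an $r$-fold cover $N$ of $M_k$ is that of a local system of rank $r$ on $M_k$, and this system is trivial on $A_k$. By Lemma \ref{local}, $|e_i(N,F)/r-e_i(M_k,F)|\leq2\nu_k$. Taking for $N$ a common cover of $M_k$ and $M_l$, we get
$$\left|\frac{e_i(M_k,F)}{a_k}-\frac{e_i(M_l,F)}{a_l}\right|\leq\frac{2\nu_k}{a_k}+\frac{2\nu_l}{a_l}.$$
So $e_i(M_k,F)/a_k$ converges uniformly in the field $F$. By (\ref{uc}) the limits $B_i$, $Q_i$ exist. They do not depend on the sequence, since two Farber sequences can be interlaced. As $a_k\to\infty$, both formulas follow from (\ref{sharp}).

Finally, let $G\approx\Z^m$. The $G$-module $F(G)$ is induced from the $G_k$-module $F(G_k)$, so $e_i(M_k,\tau_F)=a_ke_i(M,\tau_F)$. The system $\tau_F$ is trivial on $A_k$. Hence $\lim e_i(M_k,F)/a_k=e_i(M,\tau_F)$. This gives $B_i=B_i(M)$, and comparing (\ref{uc}) with (\ref{Q}) gives $Q_i=Q_i(M)$.
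\end{proof}

Two questions are not settled here.

\medskip
\noindent{\bf Problems.} 1) Do points (2) and (3) of the Main Theorem hold in dimensions $4$ and $5$?

2) By point (1), the difference $\MM(M(\xi,k))-k\mu(M,\xi)$ is always $o(k)$. How fast can it grow?

\begin{thebibliography}{99}

\bibitem{AJN} M.~Ab\'ert, A.~Jaikin-Zapirain, N.~Nikolov, \emph{The rank gradient from a combinatorial viewpoint}, Groups Geom. Dyn. {\bf 5} (2011), 213--230.

\bibitem{BW} E.~Ben-Sasson, A.~Wigderson, \emph{Short proofs are narrow --- resolution made simple}, J. ACM {\bf 48} (2001), 149--169.

\bibitem{Be} G.~M.~Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. {\bf 200} (1974), 33--88.

\bibitem{Br} A.~Z.~Broder, \emph{On the resemblance and containment of documents}, in: Compression and Complexity of Sequences 1997, IEEE, 21--29.

\bibitem{Go} K.~R.~Goodearl, \emph{Patch-continuity of normalized ranks of modules over one-sided Noetherian rings}, Pacific J. Math. {\bf 122} (1986), 83--94.

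\bibitem{Ke} M.~Kervaire, \emph{Le th\'eor\`eme de Barden--Mazur--Stallings}, Comment. Math. Helv. {\bf 40} (1965), 31--42.

\bibitem{KM} S.~Krsti\'c, J.~McCool, \emph{Presenting $GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra {\bf 141} (1999), 175--183.

\bibitem{LLS} P.~Linnell, W.~L\"uck, R.~Sauer, \emph{The limit of $\F_p$-Betti numbers of a tower of finite covers with amenable fundamental groups}, Proc. Amer. Math. Soc. {\bf 139} (2011), 421--434.

\bibitem{Lu} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. {\bf 4} (1994), 455--481.

\bibitem{MTW} F.~Manin, B.~Tshishiku, S.~Weinberger, \emph{Morse complexity of homology classes}, arXiv:2607.20259.

\bibitem{MR} J.~C.~McConnell, J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{P1} A.~V.~Pajitnov, \emph{On the asymptotics of Morse numbers of finite covers of manifolds}, arXiv:math/9810136.

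\bibitem{P2} A.~V.~Pajitnov, \emph{Novikov homology, twisted Alexander polynomials and Thurston cones}, arXiv:math/0406498.

\bibitem{Ro} J.~E.~Roseblade, \emph{Group rings of polycyclic groups}, J. Pure Appl. Algebra {\bf 3} (1973), 307--328.

\bibitem{Sh} V.~V.~Sharko, \emph{Functions on manifolds: algebraic and topological aspects}, Transl. Math. Monogr. 131, Amer. Math. Soc., 1993.

\bibitem{Sm} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. {\bf 84} (1962), 387--399.

\bibitem{St} J.~T.~Stafford, \emph{Generating modules efficiently: algebraic $K$-theory for noncommutative Noetherian rings}, J. Algebra {\bf 69} (1981), 312--346.

\bibitem{Wa} C.~T.~C.~Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) {\bf 3} (1971), 597--604.

\end{thebibliography}

\end{document}
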